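\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\CP}{\mathbb CP}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}

\title{Complex oriented ring spectra that are not $MU$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a complex orientation need not make a ring spectrum into a module over $MU$. At every odd prime we construct a homotopy commutative $E_1$-ring, with homotopy in finitely many even degrees, whose underlying spectrum has no $MU$-module structure at all. At every prime we give a homotopy $MU$-module with two non-zero homotopy groups that cannot be made strict.

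This is sharp: we prove that every complex orientation of an $E_2$-ring lifts to an $E_1$-map from $MU$, with no assumption of evenness.

Both directions rest on the non-commutative orientation theory of Baker, Richter and Nassau. The spectra that are modules over its universal ring $M\xi$ turn out to be exactly the retracts of $MU$-modules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our subject is the difference between a complex orientation and an action of $MU$. An orientation of a homotopy commutative ring spectrum $E$ amounts to a ring map $MU\to E$ in the stable homotopy category, so it makes $E$ an $MU$-module up to homotopy. Relative smash products and the constructions built on them need more, namely a module in the structured sense of \cite{EKMM}. For a spectrum $X$ there are three conditions to compare:
\begin{enumerate}
\item $X$ admits the structure of an $MU$-module.
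\item $X$ admits the structure of a \emph{homotopy $MU$-module}: a map $MU\wedge X\to X$ that is unital and associative up to homotopy.
\item $X$ is a retract of a spectrum that admits an $MU$-module structure.
\end{enumerate}
Each implies the next. With $H\ZZ$ in place of $MU$, all three say that $X$ is a generalized Eilenberg--MacLane spectrum. The rigidification problem asks whether they also agree for $MU$, and in particular whether every complex oriented ring spectrum satisfies (1). The question concerns the underlying spectrum: any module structure is allowed, whether or not it is related to the orientation.

The known results are positive. Condition (1) holds for Landweber exact theories \cite{HS,May} and for the regular quotients of $MU$ \cite{EKMM,Str}. Lazarev lifted the ring endomorphisms of $MU$ to $E_1$-maps \cite{Laz04}. Chadwick and Mandell lifted the orientations of every \emph{even} $E_2$-ring to $E_2$-maps \cite{CM}. The nearest thing to a counterexample is the Baker--Richter spectrum $M\xi$. It is complex oriented and receives no ring map from $MU$ \cite{BR14}, which is sometimes expressed by saying that it is not an $MU$-module \cite{Mor}. But Nassau has split its underlying spectrum into suspensions of $MU$ \cite{Nas}, so it does satisfy (1). We know of no earlier example that separates any two of the three conditions.

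We take from \cite{Nas} the idea that orientation and commutativity should be kept apart. An orientation alone is classified by the non-commutative ring $M\xi$. Whether Chern classes commute is a further question, which is governed by the kernel of $M\xi\to MU$ and can be studied in homology. In section~\ref{sec:mxi} we apply this to endomorphism rings. We find that (3) is equivalent to the existence of a strict $M\xi$-module structure, and that (2) follows if the kernel acts trivially.

In section~\ref{sec:two} we use this to show that the three conditions are all different. The rational Ext algebra of $MU$ is exterior, whereas that of $M\xi$ has no products. Products of Milnor primitives therefore become torsion over $M\xi$, and this creates $k$-invariants that do not exist over $MU$. The examples are explicit. At the prime $2$, for instance, let $N$ be large and take the spectrum with $\pi_0=\ZZ_{(2)}$, $\pi_{23}=\ZZ/2^N$ and $k$-invariant $Sq^2Q_2Q_3$. It satisfies (2) but not (1).

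We then turn to rings. In section~\ref{sec:ring} we construct, at every odd prime, an even and homotopy commutative $E_1$-ring that fails (1). In section~\ref{sec:etwo} we show that one cannot have an $E_2$-structure as well: for an $E_2$-ring $R$ every $E_1$-map $M\xi\to R$ extends over $MU$. The problem thus has a negative answer for homotopy commutative $E_1$-rings and a positive one for $E_2$-rings. Besides the sources named above, these two sections use the obstruction theory of square-zero extensions, developed in \cite{Laz01,DS,HA}.

Throughout, a \emph{module} without qualification is a strict left module over an $E_1$-ring. We write $\Ext_D^m(X,Y)$ for the homotopy classes of $D$-module maps $X\to\Sigma^mY$, and $[X,Y]$ for those of maps of spectra. A spectrum is \emph{even} if its odd homotopy groups vanish. In sections~\ref{sec:two} and~\ref{sec:ring} everything is localized at a prime $p$, and \emph{finite type} means that each homotopy group is finitely generated over $\ZZ_{(p)}$.

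\section{Modules over the Baker--Richter spectrum}\label{sec:mxi}

\subsection{Orientations as actions of $M\xi$}
Let $C=\Sigma^{-2}\Sigma^\infty\CP^\infty$, regarded as a spectrum under $S$ by its bottom cell. A complex orientation of a ring spectrum $E$ is a map $C\to E$ under $S$.

The spectrum $M\xi$ is the Thom spectrum of the loop map $\Omega\Sigma\CP^\infty\to BU$. It is a complex oriented $E_1$-ring with an $E_1$-map $\rho\colon M\xi\to MU$ that preserves the orientations. We need three facts from \cite{BR08,BR14}:
\begin{itemize}
\item $H_*(M\xi;\ZZ)=\ZZ\langle Z_1,Z_2,\dots\rangle$, where $1,Z_1,Z_2,\dots$ is the image of the standard basis of $H_*(C;\ZZ)$.
\item $M\xi$ is even.
\item The Chern class of a tensor product of two line bundles has an expansion $\sum a_{i,j}x^iy^j$ with $a_{i,j}\in\pi_*M\xi$.
\end{itemize}
The first lemma is the strict form of the universal property in \cite{Nas}.

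\begin{lemma}\label{lem:free}
$M\xi$ is the free $E_1$-ring on the object $S\to C$ of spectra under $S$. If $E$ is a complex oriented $E_\infty$-ring, then $E\wedge M\xi$ is a free $E_1$-$E$-algebra on one generator in each positive even degree.
\end{lemma}
\begin{proof}
Let $F$ be that free $E_1$-ring. Under $E$ one has $E\wedge C\simeq E\vee\bigvee_{i\ge1}\Sigma^{2i}E$. Hence $E\wedge F$ is the free $E_1$-$E$-algebra on $\bigvee_{i\ge1}\Sigma^{2i}E$. The case $E=H\ZZ$ shows that the map $F\to M\xi$ given by the orientation is a homology isomorphism. Both spectra are connective.
\end{proof}

Let $K$ be the fibre of $\rho$. Nassau constructs a section of $\rho$ from the non-commutative Vieta theorem. We only need its existence, and include a short proof.

\begin{lemma}\label{lem:section}
The spectrum $K$ is even and $1$-connective, and $\rho$ has a unital section $\sigma\colon MU\to M\xi$ as a map of spectra.
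\end{lemma}
\begin{proof}
The $a_{i,j}$ map to the coefficients of the universal formal group law, which generate the ring $\pi_*MU$. So $\rho$ is onto in homotopy, and it is bijective on $\pi_0$. This gives the claims about $K$. Since $MU$ has even cells, the groups $[MU^{(k)},\Sigma K]$ vanish for all skeleta, and the tower $[MU^{(k)},K]$ is surjective. Thus $[MU,\Sigma K]=0$ and $\rho$ has a section. It is unital because $\pi_0\rho$ is bijective.
\end{proof}

\begin{thm}\label{thm:retract}
For a spectrum $X$ the following are equivalent:
\begin{enumerate}
\item[(a)] $X$ admits an $M\xi$-module structure.
\item[(b)] The unit $X\to MU\wedge X$ has a retraction.
\item[(c)] $X$ is a retract of a spectrum that admits an $MU$-module structure.
\end{enumerate}
In particular, every homotopy $MU$-module admits a strict $M\xi$-module structure.
\end{thm}
\begin{proof}
Given (a), compose $\sigma\wedge1$ with the action to get (b). Clearly (b) implies (c). If $X$ is a retract of the $MU$-module $Y$, then
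\[C\wedge X\to MU\wedge Y\to Y\to X\]
is adjoint to a complex orientation of the $E_1$-ring $\End(X)$. By Lemma~\ref{lem:free} this extends to an $E_1$-map $M\xi\to\End(X)$.
\end{proof}

\subsection{When the action descends}
Let $X$ be a $D$-module and $w\colon W\to D$ a map of spectra. We say that \emph{$W$ acts trivially} if the composite $W\wedge X\to D\wedge X\to X$ is null.

\begin{lemma}\label{lem:descend}
An $M\xi$-module $X$ on which $K$ acts trivially is a homotopy $MU$-module.
\end{lemma}
\begin{proof}
Let $a$ be the action and put $a'=a(\sigma\wedge1)$, which is unital. Since $1-\sigma\rho$ factors through $K$, we have $a=a'(\rho\wedge1)$. Writing $\mu$ for both multiplications, we get
\[a'(1\wedge a')(\rho\wedge\rho\wedge1)=a(1\wedge a)=a(\mu\wedge1)=a'(\mu\wedge1)(\rho\wedge\rho\wedge1).\]
The map $\rho\wedge\rho\wedge1$ has a section, so $a'$ is associative.
\end{proof}

\section{Spectra with two homotopy groups}\label{sec:two}

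Fix a prime $p$. Let $H=H\ZZ_{(p)}$ and let $\iota\colon H\to H\FF_p$ be the reduction. We write $Q_i$ for the Milnor primitives, and $P^1$ means $Sq^2$ if $p=2$. For $r\ge2$ put
\[d=\sum_{i=1}^r(2p^i-1),\qquad n=d-2,\qquad \theta=P^1Q_2\cdots Q_r\,\iota\colon H\to\Sigma^{n+1}H\FF_p.\]
Let $B_N=p^{-N}\ZZ_{(p)}/\ZZ_{(p)}\cong\ZZ/p^N$ for $N\ge1$, and let $B_\infty=\QQ/\ZZ_{(p)}$ be their union. Composing $\theta$ with the inclusion $\FF_p=B_1\subset B_N$ gives a map $\theta_N$. We define $X_r(N)$ by the fibre sequence
\[X_r(N)\longrightarrow H\xrightarrow{\ \theta_N\ }\Sigma^{n+1}HB_N.\]
Its homotopy groups are $\pi_0=\ZZ_{(p)}$ and $\pi_n=B_N$. The phrase ``for large $N$'' will mean: for all sufficiently large integers $N$, and for $N=\infty$. We shall show

\begin{thm}\label{thm:two}
Let $r\ge2$.
\begin{enumerate}
\item No $X_r(N)$ admits an $MU$-module structure.
\item For large $N$ the spectrum $X_r(N)$ is an $M\xi$-module, and hence a retract of an $MU$-module. If $r$ is odd, it is also a homotopy $MU$-module for large $N$.
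\item No $X_2(N)$ admits a homotopy $MU$-module structure.
\end{enumerate}
\end{thm}

We recall some classical facts \cite{Mil,Koc}. The ring $H_*(H;\FF_p)$ is a free module over $P_*=\FF_p[\bar\xi_1,\bar\xi_2,\dots]$, with basis the square-free monomials in $\bar\tau_1,\bar\tau_2,\dots$. Here $|\bar\xi_i|=2p^i-2$ and $|\bar\tau_i|=2p^i-1$. For $p=2$ we mean $\bar\xi_i=\zeta_i^2$ and $\bar\tau_i=\zeta_{i+1}$. The mod $p$ Bockstein takes $\bar\tau_i$ to $\pm\bar\xi_i$. In positive degrees the $\ZZ_{(p)}$-homology and cohomology of $H$ are killed by $p$, so reduction mod $p$ is injective on them.

Let $\beta$ denote the Bockstein from $B_N$-coefficients to $\ZZ_{(p)}$-coefficients. The class $\beta\theta_N=\beta\theta\in[H,\Sigma^dH]$ does not depend on $N$. From $Q_1=P^1Q_0-Q_0P^1$, the anticommutativity of the $Q_i$ and $Q_0\iota=0$ we obtain
\begin{equation}\label{eq:bock}
\iota\beta\theta=\pm Q_0\theta=\pm Q_1Q_2\cdots Q_r\,\iota\neq0.
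\end{equation}

\subsection{Linear cohomology operations}
Let $M$ be either $MU_{(p)}$ or, if $p$ is odd, $MSO_{(p)}$. The second choice is needed in section~\ref{sec:ring}. In both cases $M$ is an $E_\infty$-ring and $\pi_*M=\ZZ_{(p)}[x_j]$ with $|x_j|=2j$. The index $j$ runs through the positive integers in the first case and through the even positive integers in the second.

The ring $H_*(M;\FF_p)$ is polynomial on generators of the same degrees, and its image in $H_*(H;\FF_p)$ is $P_*$. So we may choose its generators to be classes $t_i\mapsto\bar\xi_i$ together with classes $z_j\mapsto0$ for the remaining indices $j\ne p^i-1$. The computation that follows is well known; compare \cite{Str,Law}.

\begin{lemma}\label{lem:linear}\quad
\begin{enumerate}
\item $\Lambda=\pi_*(H\wedge_MH)$ is a free $\ZZ_{(p)}$-module, and $\Ext^m_M(H,HB)=\Hom(\Lambda_m,B)$ for every $\ZZ_{(p)}$-module $B$.
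\item There are $q_i\in\Ext_M^{2p^i-1}(H,H)$, $i\ge1$, with $\iota q_i=Q_i\iota$ as maps of spectra.
\end{enumerate}
\end{lemma}
\begin{proof}
The $M$-module $H$ is the smash product over $M$ of all the $M/x_j$. Since $H\wedge_MM/x_j\simeq H\vee\Sigma^{2j+1}H$, the module $\Lambda$ is free, with the Poincar\'e series of an exterior algebra on generators of degrees $2j+1$. This gives (1).

For (2) we use
\[H\FF_p\wedge_MH\simeq(H\FF_p\wedge H)\wedge_{H\FF_p\wedge M}H\FF_p.\]
The K\"unneth spectral sequence \cite[IV.4.1]{EKMM} converges to $\Lambda/p$ and has
\[E^2=\bigl(H_*(H;\FF_p)\otimes_{P_*}\FF_p\bigr)\otimes\Tor^{\FF_p[z_j]}(\FF_p,\FF_p).\]
This has the same Poincar\'e series as $\Lambda/p$, so the spectral sequence collapses. Hence the kernel of $H_*(H;\FF_p)\to\Lambda/p$ is the ideal $(\bar\xi_1,\bar\xi_2,\dots)$.

The functional $Q_i\iota$ vanishes on this ideal because $Q_i$ is primitive of odd degree. It therefore extends to $\Lambda/p$. Any lift of the extension to a map $\Lambda\to\ZZ_{(p)}$ will do for $q_i$.
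\end{proof}

Put $q=q_1\cdots q_r\in\Ext^d_M(H,H)$. Then $\iota q=Q_1\cdots Q_r\iota$, so \eqref{eq:bock} shows that
\begin{equation}\label{eq:q}
q=\pm\beta\theta\quad\text{as a map of spectra.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:two} (1)]
Suppose that $X_r(N)$ is an $MU$-module, hence a module over $M=MU_{(p)}$. Its Postnikov tower can then be formed in $M$-modules. An Eilenberg--MacLane spectrum has only one $M$-module structure, so $\theta_N$ underlies an element of $\Ext^{n+1}_M(H,HB_N)$. As $\Lambda$ is free, this element lifts to coefficients in $p^{-N}\ZZ_{(p)}$, or in $\QQ$ if $N=\infty$. So $\beta\theta_N=0$, contrary to \eqref{eq:bock}.
\end{proof}

\subsection{Modules over non-commutative covers}
The next lemma reduces the construction of module structures on $X_r(N)$ to rational algebra.

\begin{lemma}\label{lem:cover}
Let $D$ be a connective $E_1$-ring of finite type with $\pi_0D=\ZZ_{(p)}$. Let $D\to M$ be an $E_1$-map such that $q$ restricts to zero in $\Ext_D^d(H\QQ,H\QQ)$.
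\begin{enumerate}
\item For large $N$ the spectrum $X_r(N)$ is a $D$-module.
\item Let $W\to D$ be a map from a $1$-connective spectrum of finite type. Suppose that $W\to D\to M$ is null and that $\pi_nW\otimes\QQ=0$. Then, for the structures constructed in (1), $W$ acts trivially on $X_r(N)$ for large $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
We write $X(N)=X_r(N)$ and begin with $N=\infty$. Let $Y$ be the fibre of $q$ in $M$-modules, so that there is a cofibre sequence $\Sigma^{n+1}H\to Y\to H$. By assumption the map $\Sigma^{n+1}H\to\Sigma^{n+1}H\QQ$ extends to a $D$-linear map
\[\phi\colon Y\to\Sigma^{n+1}H\QQ.\]
Dividing source and target by $\Sigma^{n+1}H$ gives a $D$-linear map $h\colon H\to\Sigma^{n+1}HB_\infty$. It has the same fibre as $\phi$, and $\beta h=\pm q$.

On $[H,\Sigma^{n+1}HB_\infty]$ the Bockstein is injective, since $[H,\Sigma^{n+1}H\QQ]=0$. By \eqref{eq:q} we may therefore adjust the sign of $h$ so that its underlying map is $\theta_\infty$. We obtain a fibre sequence of $D$-modules
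\[\Sigma^nH\QQ\to X(\infty)\to Y.\]

Now take $W$ as in (2). It acts trivially on $Y$, because $D$ acts on $Y$ through $M$. So its action on $X(\infty)$ lifts to a map $W\wedge X(\infty)\to\Sigma^nH\QQ$. Rationally $X(\infty)$ is $H\QQ$, so such maps form the group $\Hom(\pi_nW,\QQ)=0$. This proves the lemma for $N=\infty$.

The $D$-module $H$ has a cell structure with finitely many cells in each dimension. Thus $\Ext^*_D(H,HB)$ commutes with filtered colimits in $B$, and the same holds for $[H,\Sigma^*HB]$. It follows that $h$ comes from a $D$-linear map $H\to\Sigma^{n+1}HB_{N_0}$, and that after enlarging $N_0$ the underlying map is $\theta_{N_0}$. This makes $X(N)$ a $D$-module for all $N\ge N_0$. It also gives $D$-linear maps $X(N_0)\to X(N)$, for $N_0\le N\le\infty$, which lie over $H$ and induce the inclusion on $\pi_n$.

For all $N$ and $N'$ the natural maps
\[[W\wedge H,\Sigma^nHB_{N'}]\to[W\wedge H,X(N')]\to[W\wedge X(N),X(N')]\]
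are bijective. For the first, use that $W\wedge H$ is $1$-connective. For the second, use that $W\wedge\Sigma^nHB_N$ is $(n+1)$-connective and $X(N')$ is $n$-truncated.

The action of $W$ on $X(N)$ is therefore a class $a_N\in H^n(W\wedge H;B_N)$, and by linearity $a_N$ is the image of $a_{N_0}$. We have seen that $a_\infty=0$. Since $W\wedge H$ has finite type, $a_N=0$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two} (2)]
Take $M=MU_{(p)}$ and $D=M\xi_{(p)}$. By Lemma~\ref{lem:free} the rationalization of $D$ is a tensor algebra with zero differential. The Ext algebra of a tensor algebra is concentrated in homological degrees $0$ and $1$, so any product of two elements of positive degree in $\Ext^*_D(H\QQ,H\QQ)$ is zero. Hence $q=q_1\cdots q_r$ restricts to zero, and Lemma~\ref{lem:cover} (1) applies.

If $r$ is odd, then so is $n$. As $K$ is even, Lemma~\ref{lem:cover} (2) applies to $W=K_{(p)}$. Now use Lemma~\ref{lem:descend}.
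\end{proof}

\begin{remark}
The same argument works for $D=M\xi_{(p)}^{\wedge k}$ when $r>k$, since products of $k+1$ elements of positive degree vanish in its rational Ext algebra. So no finite number of strictly commuting $M\xi$-actions is enough to produce an action of $MU$.
\end{remark}

\subsection{The commutator obstruction}
For $r=2$ the parity argument fails, and the kernel $K$ really does act.

\begin{proof}[Proof of Theorem~\ref{thm:two} (3)]
Suppose that $X=X_2(N)$ is a homotopy $MU$-module. Write $H_*$ for homology with coefficients in $\ZZ_{(p)}$. Then $H_*X$ and $H_*(X;\FF_p)$ are modules over the commutative ring $H_*MU$, and the Bockstein $\beta\colon H_*(X;\FF_p)\to H_{*-1}X$ is linear.

The projection $X\to H$ respects the actions, since maps $MU\wedge X\to H$ are determined by their effect on $\pi_0$. It is a homology isomorphism in degrees below $n=2p^2+2p-4$. So we may regard $\bar\tau_1$ and $\bar\tau_2$ as elements of $H_*(X;\FF_p)$.

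For $i=1,2$ choose $u_i\in H_*MU$ whose image in $H_*(H;\FF_p)$ is the mod $p$ Bockstein of $\bar\tau_i$. Then $\beta\bar\tau_i=u_i\cdot1$ in $H_*X$, because reduction mod $p$ is injective in these degrees. Put
\[z=u_2\bar\tau_1-u_1\bar\tau_2\in H_{n+1}(X;\FF_p).\]
We find
\begin{equation}\label{eq:comm}
\beta z=(u_2u_1-u_1u_2)\cdot1=0,
\end{equation}
so $z$ is the reduction of some $\tilde z\in H_{n+1}X$.

The image of $z$ in $H_*(H;\FF_p)$ is, up to sign, the mod $p$ Bockstein of $\bar\tau_1\bar\tau_2$. By \eqref{eq:bock} the value of $\theta$ on it is
\[\pm\langle Q_0\theta,\bar\tau_1\bar\tau_2\rangle=\pm\langle Q_1Q_2\iota,\bar\tau_1\bar\tau_2\rangle=\pm1.\]
Hence the value of $\theta_N$ on the image of the integral class $\tilde z$ is a non-zero element of $B_1\subset B_N$. But $\theta_N$ restricts to zero on $X$, a contradiction.
\end{proof}

\begin{remark}
Commutativity was only used in \eqref{eq:comm}. For an $M\xi$-module structure on $X_2(N)$ the same proof shows that $[u_1,u_2]$ acts non-trivially, where now $u_i\in H_*M\xi$. Up to a unit, the quadratic term of this commutator is $[Z_{p-1},Z_{p^2-1}]$. That is also the leading term of the Hurewicz image of the braiding coefficient $\Upsilon_{p-1,p^2-1}$ of \cite{Nas}.
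\end{remark}

\section{An even ring spectrum that is not an $MU$-module}\label{sec:ring}

\begin{thm}\label{thm:ring}
For every odd prime $p$ there is a connective $p$-local $E_1$-ring $R$ of finite type with the following properties.
\begin{enumerate}
\item $R$ is homotopy commutative.
\item $R$ has only finitely many non-zero homotopy groups, all in even degrees. In particular it is complex orientable.
\item The underlying spectrum of $R$ admits no $MU$-module structure. In particular there is no $E_1$-map $MU\to R$.
\end{enumerate}
\end{thm}

We shall place a suspension of some $X_r(N)$ inside $R$ as a square-zero ideal. For this it must be a bimodule over a homotopy commutative ring. So we replace $M\xi$ by a cover of $M$ that is commutative up to homotopy but still kills long products in $\Ext$.

Take $M=MSO_{(p)}$ and $r=8$. Both $\pi_*M$ and $H_*M$ are concentrated in degrees divisible by $4$. Since $2p^i-1\equiv1\pmod4$, we have $d\equiv0$ and $n\equiv2\pmod4$. Rationally $M$ is a polynomial algebra with zero differential. Therefore $\Ext_M^*(H\QQ,H\QQ)$ is an exterior algebra on classes $e_j$ dual to the $x_j$, of degrees $2j+1\equiv1\pmod4$. For a finite set $T$ of indices let $e_T$ be the corresponding monomial and $d_T$ its degree.

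\subsection{A homotopy commutative cover}
Let $D$ be a connective $E_1$-ring with $\pi_0D=\ZZ_{(p)}$, let $B$ be a $\ZZ_{(p)}$-module, and let $m\ge2$. The Hochschild cohomology group $THH^m(D;HB)$ is naturally the group of homotopy classes of $E_1$-derivations $D\to\Sigma^{m-1}HB$. Such a derivation defines a square-zero extension of $D$ by $\Sigma^{m-2}HB$, and it pulls back to zero on that extension. See \cite[7.3.5, 7.4.1]{HA}. Since $H\QQ\simeq\End(H\QQ)$ as a bimodule, there is also a natural isomorphism
\[THH^m(D;H\QQ)\cong\Ext_D^m(H\QQ,H\QQ).\]

Let $\mathcal T$ be the finite set of those $T$ with four elements and $d_T<d$. As $M$ has finite type, $THH^*(M;H\QQ)=THH^*(M;H)\otimes\QQ$. For each $T\in\mathcal T$ choose a class in $THH^{d_T}(M;H)$ that maps to a non-zero multiple of $e_T$. Together these classes define a square-zero extension of $E_1$-rings
\[J\to A\to M,\qquad J=\bigvee_{T\in\mathcal T}\Sigma^{d_T-2}H.\]
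The homotopy of $J$ lies in positive degrees that are less than $n$ and congruent to $2$ mod $4$. Hence $A$ is even, connective and of finite type, and $\pi_nA=0$.

\begin{lemma}\label{lem:Acomm}
$A$ is homotopy commutative.
\end{lemma}
\begin{proof}
For degree reasons $[M,\Sigma J]=0$ and $[M\wedge M,J]=0$. The first equation gives a splitting $A\simeq M\vee J$. Let $c\colon A\wedge A\to A$ be the difference between the product and its opposite.

The map $J\to A$ is a bimodule map, and both actions on $J$ come from its $H$-module structure. So $c$ vanishes on $A\wedge J$ and on $J\wedge A$. On the remaining summand $M\wedge M$, the map $c$ becomes null after projection to $M$. It therefore lifts to $J$, and is null by the second equation.
\end{proof}

\begin{lemma}\label{lem:bimod}
For large $N$ the spectrum $X_8(N)$ is an $A$-bimodule whose left and right actions $A\wedge X_8(N)\to X_8(N)$ are homotopic.
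\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:cover} to
\[D=A\wedge A^{\op}\to M\wedge M\to M.\]
By construction each $e_T$ with $T\in\mathcal T$ restricts to zero in $\Ext^*_A(H\QQ,H\QQ)$. Linear duality identifies $\Ext^*_{A^{\op}}(H\QQ,H\QQ)$ with the opposite of this ring, naturally in $A$. So the $e_T$ restrict to zero there as well. The ring $\Ext^*_D(H\QQ,H\QQ)$ is the tensor product of these two rings, and $e_j$ restricts to $e_j\otimes1+1\otimes e_j$.

Rationally $q=q_1\cdots q_8$ is a linear combination of monomials $e_U$ of degree $d$ with $|U|\ge8$. The restriction of $e_U$ is a signed sum of terms $e_V\otimes e_{U\setminus V}$. One of $V$ and $U\setminus V$ contains a four-element set $T$. This $T$ lies in $\mathcal T$ because it is a proper subset of $U$. Hence $q$ restricts to zero, and $X_8(N)$ is a bimodule for large $N$.

Let $W$ be the cofibre of the unit $S\to A$. It is $1$-connective and $\pi_nW\otimes\QQ=0$. The difference of the two inclusions $A\to A\wedge A^{\op}$ extends to a map $W\to D$. The composite $W\to D\to M$ is null on $A$, and hence null, since $\pi_1M=0$. By Lemma~\ref{lem:cover} (2), $W$ acts trivially for large $N$. This says that the two actions agree.
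\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
Fix a finite $N$ as in Lemma~\ref{lem:bimod}. Put $X=X_8(N)$ and $A'=\tau_{\le n}A$.

The bimodule structure is an $E_1$-map $A\wedge A^{\op}\to\tau_{\ge0}\End(X)$, and its target is $n$-truncated. The map $A\wedge A^{\op}\to A'\wedge A'^{\op}$ is an equivalence on $n$-truncations. So $X$ is an $A'$-bimodule. By connectivity the restriction maps
\[[A'\wedge X,X]\to[A\wedge X,X],\qquad[A'\wedge A',A']\to[A\wedge A,A']\]
are injective. Thus the two actions of $A'$ on $X$ are homotopic, and $A'$ is homotopy commutative by Lemma~\ref{lem:Acomm}.

Let $R$ be the trivial square-zero extension
\[R=A'\vee\Sigma^{n+2}X.\]
This is an $E_1$-ring, and by what we just saw it is homotopy commutative. Property (2) holds because $A$ is even and $n$ is even. If the spectrum $R$ had an $MU$-module structure, then so would its connective cover $\tau_{>n}R\simeq\Sigma^{n+2}X$. This is excluded by Theorem~\ref{thm:two} (1).
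\end{proof}

\section{Complex oriented $E_2$-rings are $MU$-modules}\label{sec:etwo}

We now stop localizing. The ring of Theorem~\ref{thm:ring} has as much commutativity as the homotopy category can express. We show that an $E_2$-structure rules out all such examples.

\begin{thm}\label{thm:etwo}
Let $R$ be an $E_2$-ring. Every $E_1$-map $M\xi\to R$ extends, up to homotopy, to an $E_1$-map $MU\to R$. Consequently every complex orientation of $R$ is induced by an $E_1$-map $MU\to R$.
\end{thm}

For an $E_1$-ring $T$ with a given $E_1$-map $M\xi\to T$, let $L(T)$ be the space of its extensions over $\rho\colon M\xi\to MU$. We first compute this space when $T$ already has an $MU$-algebra structure, which need not be related to the given map. The proof uses the familiar construction of a polynomial algebra as a smash product of free algebras, as in \cite{HHR}.

\begin{lemma}\label{lem:L}
There is a family of positive integers $m_\alpha$ with the following property. For every $E_2$-$MU$-algebra $T$ with an $E_1$-map $M\xi\to T$, there is a natural bijection
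\[\pi_0L(T)\cong\prod_\alpha\pi_{m_\alpha}T.\]
\end{lemma}
\begin{proof}
Let $V_1=\bigvee_{i\ge1}S^{2i+1}$, and let $V\supset V_1$ be the union of the finite products $\prod_{i\le k}S^{2i+1}$. By Lemma~\ref{lem:free} and the James splitting there is an equivalence of $E_1$-$MU$-algebras
\[MU\wedge M\xi\simeq MU\wedge(\Omega V_1)_+.\]
The free generators map to polynomial generators $b_i$ of $\pi_*(MU\wedge MU)$ over $\pi_*MU$.

Each $b_i$ defines an $E_1$-map $\Sigma^\infty_+\Omega S^{2i+1}\to MU\wedge MU$. The target is commutative, so we can multiply these maps. The result is an equivalence of $E_1$-$MU$-algebras
\[MU\wedge(\Omega V)_+\simeq MU\wedge MU.\]
Under the two equivalences, $1\wedge\rho$ is homotopic to the map induced by $V_1\subset V$. Indeed, the source is free and the two maps agree on its generators.

We now have natural equivalences
\begin{align*}
\Map_{E_1}(MU,T)&\simeq\Map_{E_1}(\Sigma^\infty_+\Omega V,T)\\
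&\simeq\Map_*(V,BGL_1T)\simeq\Map_*(\Sigma V,B^2GL_1T).
\end{align*}
The first uses the $MU$-algebra structure, and the last uses that $T$ is $E_2$. The same holds for $M\xi$ and $V_1$, compatibly with restriction.

Finally, $\Sigma V\simeq\Sigma V_1\vee\bigvee_\alpha S^{m_\alpha+2}$, where $\alpha$ runs through the finite sets of at least two positive integers. So the restriction map is the projection of a product onto one factor. Its fibre over any point is $\prod_\alpha\Omega^{m_\alpha}GL_1T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:etwo}]
The second assertion follows from the first and Lemma~\ref{lem:free}. For the first we may replace $R$ by its connective cover. Then $L(R)$ is the limit of the tower $L(\tau_{\le k}R)$, and $L(\tau_{\le0}R)$ is contractible. It suffices to show that for $k\ge1$ every $g\in L(\tau_{\le k-1}R)$ lifts to $L(\tau_{\le k}R)$.

The map $\tau_{\le k}R\to\tau_{\le k-1}R$ is a square-zero extension of $E_1$-rings by $\Sigma^kH\pi_kR$, naturally in $R$ \cite[7.4.1.26, 7.4.1.28]{HA}. Let $\mathbb L$ be the relative $E_1$-cotangent complex of $\rho$, an $MU$-bimodule. For an abelian group $B$ put
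\[O(B)=\Ext^{k+1}_{MU\wedge MU^{\op}}(\mathbb L,HB).\]
This is an additive functor of $B$, since $HB$ has a unique $MU$-bimodule structure. There is a natural obstruction $o(g)\in O(\pi_kR)$, which vanishes if and only if $g$ lifts.

Compare $R$ with the $E_2$-$MU$-algebra $R'=MU\wedge R$, which we place under $M\xi$ by way of $R$. The truncations of $R'$ are again $E_2$-$MU$-algebras. By Lemma~\ref{lem:L} the map
\[\pi_0L(\tau_{\le k}R')\to\pi_0L(\tau_{\le k-1}R')\]
is onto. Hence $o(g)$ maps to zero in $O(\pi_kR')$.

But $R$ is an $M\xi$-module. By Theorem~\ref{thm:retract} the map $R\to MU\wedge R$ has a retraction as a map of spectra. So $\pi_kR\to\pi_kR'$ is split injective, and therefore $O(\pi_kR)\to O(\pi_kR')$ is injective. We conclude that $o(g)=0$.
\end{proof}

\begin{corollary}
Every module over a complex oriented $E_2$-ring admits an $MU$-module structure. In particular, none of the spectra $X_r(N)$ is a module over such a ring, and the ring of Theorem~\ref{thm:ring} has no $E_2$-structure.
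\end{corollary}
\begin{proof}
Restrict scalars along the map of Theorem~\ref{thm:etwo}, and apply Theorems~\ref{thm:two} and~\ref{thm:ring}.
\end{proof}

\end{document}
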